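# Control randomization for pure jump processes: unbounded rates, an exact criterion, and sharp penalization rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandini and Fuhrman represented the value function of a controlled pure jump Markov process by the minimal solution of a BSDE with constrained jumps. They assumed bounded Feller rates and bounded continuous rewards. We strengthen their theorem in three ways.

1. For nonnegative rewards, the representation holds with no growth condition on the rates or rewards. Explosion and path dependence are allowed, and setwise continuity in the action can replace all regularity in time and state.
2. For Borel data satisfying a Lyapunov condition, we give a necessary and sufficient condition for the representation.
3. For bounded Hölder data, we find the optimal rate of convergence of the penalized equations. With $d$-dimensional actions it is $n^{-1/(d+1)}$ for Lipschitz data, and $n^{-2/(d+1)}$ for smooth data on the torus.

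## 1. Setting and previous results

Let $E$ and $A$ be Borel spaces with compatible metrics $d_E,d_A$. Fix $T>0$ and a probability measure $\mu$ on $A$. The data are real Borel functions $f(t,x,a)$, $g(x)$ and a Borel kernel $\lambda(t,x,a,dy)$. Our only standing assumption is
$$q(t,x,a):=\lambda(t,x,a,E)\le \bar q(x,a)<\infty$$
for some Borel $\bar q$. This is automatic for a finite time-independent kernel.

For a function $\phi(t,x,a)$, possibly independent of $t$ or $a$, put
$$\lambda\phi(t,x,a)=\int\phi(t,y,a)\,\lambda(t,x,a,dy),\qquad \mathcal L\phi=\lambda\phi-q\phi,\qquad h_\phi=f+\mathcal L\phi,$$
$$H_\phi(t,x)=\operatorname*{ess\,sup}_{a}h_\phi(t,x,a).$$
Essential suprema refer to $\mu$. They are Borel in $(t,x)$ by Fubini's theorem.

All processes are built on the canonical space of a marked point process, whose law is determined by its compensator [J, Theorem 3.6]. The jump times are $T_j$, and $\zeta=\lim T_j$. Jumps that leave the state unchanged are allowed.

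**The control problem.** A feedback law is a Borel map $\alpha:[0,T]\times E\to A$ with $\int_0^Tq(s,x,\alpha(s,x))\,ds<\infty$ for every $x$. Under $\mathbb P^{t,x}_\alpha$, the process $X$ starts from $x$ at time $t$ and has jump kernel $\lambda(s,X_{s-},\alpha(s,X_{s-}),dy)$. With $I_s=\alpha(s,X_s)$, set
$$R_s=\int_s^{T\wedge\zeta}f(r,X_r,I_r)\,dr+g(X_T)1_{\{T<\zeta\}},\qquad V(t,x)=\sup_\alpha\mathbb E^{t,x}_\alpha R_t .$$

**The randomized problem.** Now let $\xi=(X,I)$ be a jump process in $E\times A$, started from $(x,a)$ at time $t$, with jump measure $p$. For a bounded predictable field $\nu_s(b)>0$, let $\mathbb P_\nu=\mathbb P^{t,x,a}_\nu$ be the law under which $p$ has, before $\zeta$, the compensator
$$\tilde p^\nu(ds\,dy\,db)=\big[\lambda(s,\xi_{s-},dy)\,\delta_{I_{s-}}(db)+\nu_s(b)\,\delta_{X_{s-}}(dy)\,\mu(db)\big]ds .$$
Write $\mathbb P$ and $\tilde p$ when $\nu=1$, and define
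$$v^*(t,x,a)=\sup_\nu\mathbb E_\nu R_t,\qquad v^n(t,x,a)=\sup_{\nu\le n}\mathbb E_\nu R_t .$$

The laws $\mathbb P_\nu$ are equivalent on $\mathcal F_T$, even with explosion. Indeed $\tilde p^\nu=\vartheta\tilde p$ with $\vartheta>0$, and the time marginal of $|\vartheta-1|\tilde p$ is at most $\|\nu-1\|_\infty ds$. So the stochastic exponential of $\int(\vartheta-1)\,d(p-\tilde p)$ is a strictly positive martingale of integrable variation, and Girsanov's theorem [J, Theorem 4.5] applies.

**The constrained BSDE.** A *solution* is a triple $(Y,Z,K)$ defined for $s\in[t,T]$ with $s<\zeta$. Here $Y$ is adapted and càdlàg, $K$ is predictable, càdlàg and nondecreasing with $K_t=0$, and $Z$ is predictable with $\int_t^s\!\int|Z|\,d\tilde p<\infty$. We require, $\mathbb P$-a.s.,
$$
\begin{aligned}
&Y_s=Y_t-\int_t^sf(r,\xi_r)\,dr-K_s+\int_t^s\!\!\int Z\,d(p-\tilde p)+\int_t^s\!\!\int_AZ_r(X_{r-},b)\,\mu(db)\,dr,\\
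&Y_T=g(X_T)\ \text{ on }\{T<\zeta\},\qquad Z_s(X_{s-},b)\le0\quad ds\otimes\mu\text{-a.e.}
\end{aligned}\tag{1}
$$
Without explosion this is the equation of [BF], written forwards. Normalizing their finite intensity measure to a probability changes neither (1) nor $v^*$.

A solution is *minimal* in a class if its component $Y$ is the smallest in that class. We say that **(FK)** holds if, for every $(t,x,a)$, equation (1) has a unique minimal solution and
$$v^*(t,x,a)=V(t,x),\qquad Y_s=V(s,X_s),\qquad Z_s(y,b)=V(s,y)-V(s,X_{s-}).$$

### Previous results

The randomization method goes back to [Bo, KMPZ, KP] and is surveyed in [F].

Bandini and Fuhrman [BF, Theorem 5.1] proved $v^*=V$ and $Y_s=V(s,X_s)$ when $\lambda$ is time-independent, bounded and Feller, $f$ and $g$ are bounded and continuous, and $\mu$ has full support. The later extensions to piecewise deterministic processes [B1, B2, BT] add a controlled flow, but keep bounded rates and continuous coefficients. Jump diffusions with controlled intensity are treated in [CC], also under continuity assumptions. We do not treat flows or diffusion terms.

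Measurable data have been handled by other methods. Ordinary BSDEs apply to dominated models [CF]. The theory of second-order BSDEs [PRS] works under a family of possibly singular measures. Neither gives (FK).

Penalization rates are known for related problems. Bernhart, Pham, Tankov and Warin [BPTW] obtain $n^{-1/2+\varepsilon}$ for impulse control with one type of impulse. Reisinger and Zhang [RZ] treat monotone systems with finitely many regimes, including zero switching cost. The rates in [KLP] concern time discretization. There is no rate in [BF], and I know of no sharp penalization rate for a continuum of actions, nor of a necessary and sufficient condition for (FK).

## 2. New results

**Theorem A (no growth conditions).** Let $f,g\ge0$, let $V$ be finite everywhere, and let $\mu$ have full support. Assume one of the following.

* **(S)** For all $(t,x)$, the map $a\mapsto\lambda(t,x,a,B)$ is continuous for each Borel set $B$, and $f(t,x,\cdot)$ is lower semicontinuous (lsc).
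* **(W)** The function $\bar q$ is locally bounded and $g$ is lsc. For each $t$, the kernel $\lambda(t,\cdot,\cdot,dy)$ is Feller and $f(t,\cdot,\cdot)$ is lsc.

Then (FK) holds in the class of solutions with $Y\ge0$.

Case (W) contains the theorem of [BF]. For bounded data one first adds constants to $f$ and $g$. Our solution is then square integrable. Conversely, every square integrable solution satisfies $Y_s\ge\mathbb E[R_s\mid\mathcal F_s]\ge0$, so the two notions of minimality agree.

Theorem A also applies when the HJB equation has no absolutely continuous solution. For example, take $E=\{0,1\}$, $A=[0,\infty)$, a single transition $0\to1$ at rate $a$, $f=0$ and $g(x)=x$. Then $V(t,0)=1_{\{t<T\}}$.

For signed rewards and for the converse we use a Lyapunov condition of the kind customary for Markov decision processes [GH, PZ].

* **(L)** There are Borel functions $\psi,\Psi:E\to[1,\infty)$ and constants $c,C_0\ge0$ with
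$$\mathcal L\psi\le c\psi,\qquad \mathcal L\Psi\le c\Psi,\qquad |f|+|g|\le C_0\psi .$$
For each $k$, the function $\bar q$ is bounded on $E_k\times A$, where $E_k=\{\Psi\le k\psi\}$.

All bounded data satisfy (L), with $\psi=\Psi=1$. So do queueing models with bounded jumps, linearly growing rates and polynomial rewards, with $\psi=(1+|x|)^m$ and $\Psi=(1+|x|)^{m+1}$. Let $B_\psi$ be the space of Borel functions bounded in absolute value by a multiple of $\psi$.

**Theorem B (exact criterion).** Assume (L). No continuity is assumed, and $\mu$ is arbitrary.

1. Equation (1) has a unique minimal solution among those with $Y\ge-C\psi(X)$ for some constant $C$. It satisfies $Y_s=v^*(s,X_s,I_s)$.
2. There is a unique $w\in B_\psi$, absolutely continuous in $t$, such that for every $x$
$$-\partial_tw(t,x)=H_w(t,x)\ \text{ for a.e. }t,\qquad w(T,x)=g(x).\tag{2}$$
It satisfies $w\le V$ and $w\le v^*$.
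3. The following are equivalent:
   * (a) (FK) holds;
   * (b) $V=w$;
   * (c) for every $x$ and a.e. $t$, $\ \sup_ah_w(t,x,a)=\operatorname{ess\,sup}_ah_w(t,x,a)$.

When these conditions hold, $V$ solves the usual HJB equation and
$$K_s=\int_t^s\ell(r,X_r,I_r)\,dr,\qquad \ell(t,x,a):=\sup_bh_V(t,x,b)-h_V(t,x,a).$$

Section 6 gives a bounded Feller example with $w<v^*<V$. It also shows that (L) cannot be dropped from the equivalence.

**Corollary 1.** Let $\lambda$ and $f$ be bounded and time-independent. Then (FK) holds for every bounded Borel $g$ if and only if
$$\sup_a(f+\mathcal L\phi)(x,a)=\operatorname*{ess\,sup}_a(f+\mathcal L\phi)(x,a)$$
for every $x$ and every bounded Borel $\phi:E\to\mathbb R$.

**Corollary 2 (path dependence).** Theorems A and B hold when $\lambda,f,g$ depend on the whole history $\mathbf x=(x_0,t_1,x_1,\dots,t_j,x_j)$ and the controls are predictable. The hypotheses and conclusions are then read with $\mathbf x$ in place of $x$.

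For the rates, let $\mathcal H^\gamma$ denote the bounded $\gamma$-Hölder functions if $0<\gamma\le1$. If $1<\gamma\le2$, it denotes the bounded differentiable functions with derivative in $\mathcal H^{\gamma-1}$. Consider the following conditions, with all bounds uniform in $\phi$ and in the remaining variables.

* **(T)** As functions of $t$, $f$ and $\lambda\phi$ are bounded in $\mathcal H^\gamma$, for Borel $\phi:E\to[-1,1]$.
* **(A1)** As functions of $a$, the same functions are bounded in $\mathcal H^\beta$. Either $\beta\le1$, or $A$ is the torus $\mathbb T^d$ with Lebesgue measure.
* **(A2)** We have $\beta\le1$, and $g$ is Lipschitz. The functions $F=f$ and $F=\lambda\phi$, for 1-Lipschitz $\phi:E\to[-1,1]$, satisfy
$$|F(t,x,a)-F(t,x',a')|\le C\big(d_E(x,x')+d_A(a,a')^\beta\big).$$

Condition (A2) allows mutually singular kernels such as $\lambda=\delta_{x+a}$.

**Theorem C (sharp rates).** Let $\bar q\le\Lambda$, let $f,g$ be bounded, and let $\beta,\gamma\in(0,2]$. Suppose that every ball of radius $r\le1$ in $A$ has measure at least $c\,r^d$, where $c>0$ and $d\ge0$. Put
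$$\rho=\min\Big\{1,\ \frac1{d/\beta+1/\gamma}\Big\}.$$

1. Under (T) and either (A1) or (A2), (FK) holds and $0\le V-v^n\le Cn^{-\rho}$, uniformly in $(t,x,a)$.
2. This bound is optimal for all $\beta,\gamma$ and all integers $d\ge1$. For each large $n$ there is a problem on $A=\mathbb T^d$ with $\sup(V-v^n)\ge c'n^{-\rho}$ that satisfies (T), (A1) and the hypotheses of [BF]. All constants are independent of $n$.
3. Let $A=\mathbb T^d$ with Lebesgue measure, and suppose (FK) holds. Suppose that for some state $x$, some nondegenerate interval $J\subset[t,T]$ and some bi-Lipschitz curve $z:J\to A$,
$$\ell(s,x,b)\ge c_1d_A(b,z(s))^\beta\qquad(s\in J,\ b\in A),$$
where $c_1>0$. Then $V(t,x)-v^n(t,x,a)\ge c'n^{-\beta/(d+1)}$ for all $a$ and all large $n$.

In parts 2 and 3, $c'>0$. When $\beta=\gamma$, parts 1 and 3 give the exact order for a fixed problem. For instance, take $\lambda=0$ and $g=0$.

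* For $f=-d_A(a,te_1)$ the error has exact order $n^{-1/(d+1)}$.
* For $f=\cos2\pi(a_1-t)+\sum_{i\ge2}\cos2\pi a_i$ it has exact order $n^{-2/(d+1)}$.

### Tools

The penalization and the exponential change of unknown below are taken from [KP, BF]. Working with least nonnegative supersolutions is classical in positive dynamic programming. We also use two selection theorems for a Borel set $B\subset S\times A$, where $S$ is a Borel space.

* **Blackwell–Ryll-Nardzewski** [Ke, Corollary 18.7]. If every section $B_s$ has positive $\mu$-measure, then $B$ contains the graph of a Borel map $S\to A$.
* **Jankov–von Neumann** [Ke, Theorem 18.1]. The projection of $B$ on $S$ is analytic, and $B$ contains the graph of a universally measurable map defined on that projection.

## 3. Supersolutions

In this section $f,g\ge0$ and no continuity is assumed.

A Borel function $\phi$ with values in $[0,\infty)$ is a *supersolution at $(x,a)$* if $\phi(\cdot,x,a)$ is right-continuous and of bounded variation, $\phi(T,x,a)=g(x)$, and
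$$-\phi(dt,x,a)\ge h_\phi(t,x,a)\,dt\quad\text{as measures on }(0,T].$$
For any $M\ge\bar q(x,a)$, the last inequality is equivalent to
$$e^{-Mt}\phi(t,x,a)\ge e^{-Mt'}\phi(t',x,a)+\int_t^{t'}e^{-Ms}\big[f+\lambda\phi+(M-q)\phi\big](s,x,a)\,ds\qquad(t\le t').\tag{3}$$
The integrand is nonnegative and increasing in $\phi$. If a finite $\phi\ge0$ satisfies (3) and is lsc in $t$, then $e^{-Mt}\phi$ is nonincreasing and lsc. Right-continuity and bounded variation are then automatic.

We use three notions.

* A function $\phi(t,x)$ is an *essential supersolution* if, for each $x$, it is a supersolution at $(x,a)$ for $\mu$-a.e. $a$. By Lebesgue decomposition and Fubini's theorem, the singular part of $-\phi(dt,x)$ is then nonnegative, and $-\partial_t\phi\ge H_\phi$ for a.e. $t$.
* It is a *full supersolution* if in addition, for each $x$ and a.e. $t$, $-\partial_t\phi\ge\sup_ah_\phi$.
* A function $u(t,x,a)$ is a *randomized supersolution* if it is a supersolution at every $(x,a)$ and, for every $(t,x,a)$, we have $u(t,x,b)\le u(t,x,a)$ for $\mu$-a.e. $b$.

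Every full supersolution is a randomized supersolution.

Let $u$ be Borel, and right-continuous and of bounded variation in time. Put $Z^u_r(y,b)=u(r,y,b)-u(r,\xi_{r-})$. Summing over the finitely many jumps up to $s<\zeta$ gives
$$u(s,\xi_s)=u(t,\xi_t)+\int_{(t,s]}u(dr,\xi_{r-})+\int_{(t,s]}\!\int Z^u\,dp.\tag{4}$$
If $u$ is bounded and uniformly Lipschitz in time, and the rates are bounded, compensating (4) gives Dynkin's formula.

**Lemma 3.**

1. Every solution of (1) with $Y\ge0$ satisfies $Y_s\ge\mathbb E_\nu[R_s\mid\mathcal F_s]$ on $\{s<\zeta\}$, for every $\nu$.
2. If $u$ is a randomized supersolution, then $(u(s,\xi_s),Z^u,K^u)$ solves (1), where
$$dK^u_s=-u(ds,\xi_{s-})-h_u(s,\xi_s)\,ds.\tag{5}$$
In particular $v^*\le u$.
3. If $\phi$ is a full supersolution, then $V\le\phi$.

*Proof.* 1. Rewrite (1) as
$$Y_s+\int_t^sf\,dr=Y_t+\int_t^s\!\!\int Z\,d(p-\tilde p^\nu)-K_s+\int_t^s\!\!\int_A\nu_r(b)Z_r(X_{r-},b)\,\mu(db)\,dr .$$
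Stopped at $T_j$, this is a nonnegative local $\mathbb P_\nu$-supermartingale, hence a supermartingale. Thus, on $\{s<T_j\}$,
$$Y_s\ge\mathbb E_\nu\Big[\int_s^{T\wedge T_j}f\,dr+g(X_T)1_{\{T<T_j\}}\,\Big|\,\mathcal F_s\Big].$$
Let $j\to\infty$.

2. The process $K^u$ is nondecreasing and càdlàg. It is predictable, because on $(T_j,T_{j+1}]$ it is a Borel function of $s$ and of the history up to $T_j$. The sign constraint holds by definition. Moreover
$$\int_t^s\!\!\int|Z^u|\,d\tilde p\le\int_t^s(\lambda u+qu+u)(r,\xi_r)\,dr,$$
which is finite for $s<\zeta$ by (3). Now (4) is equation (1). Part 1 at $s=t$ gives $v^*\le u$.

3. Along a feedback law, $f+\lambda\phi\le-\partial_t\phi+q\phi$ is integrable in time at each state. By (4), the process $\phi(s,X_s)+\int_t^sf\,dr$, stopped at $T_j$, is a nonnegative local $\mathbb P_\alpha$-supermartingale. Conclude as in part 1. ∎

### Truncations

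Put $f_k=f\wedge k$, $g_k=g\wedge k$ and $D_k=\{\bar q\le k\}$. Let $D_k(x)$ be the section of $D_k$ at $x$, and let $G_k=\{x:\mu(D_k(x))>0\}$. Define
$$\Pi u(t,x,a)=\int_A\big(u(t,x,b)-u(t,x,a)\big)^+\mu(db).$$
We seek bounded nonnegative solutions of
$$-\partial_tu_k=f_k+\mathcal Lu_k+k\Pi u_k,\quad u_k(T)=g_k\ \text{ on }D_k;\qquad u_k=0\ \text{ off }D_k,\tag{6}$$
$$-\partial_tw_k=\operatorname*{ess\,sup}_{a\in D_k(x)}(f_k+\mathcal Lw_k),\quad w_k(T)=g_k\ \text{ on }G_k;\qquad w_k=0\ \text{ off }G_k.\tag{7}$$
For any $M\ge2k$, these are the fixed point equations of the maps
$$\Gamma_ku=1_{D_k}\Big\{e^{-M(T-t)}g_k+\int_t^Te^{-M(s-t)}\big[f_k+\mathcal Lu+k\Pi u+Mu\big]ds\Big\},$$
$$\Theta_k\phi=1_{G_k}\Big\{e^{-M(T-t)}g_k+\int_t^Te^{-M(s-t)}\operatorname*{ess\,sup}_{a\in D_k(x)}\big[f_k+\mathcal L\phi+M\phi\big]ds\Big\}.$$

Since $\Pi u+u=\int\max\{u(t,x,b),u(t,x,a)\}\,\mu(db)$, both maps preserve order and nonnegativity. Adding a constant $c\ge0$ to the argument increases the image by at most $(1-e^{-MT})c$. So both are contractions in the supremum norm, and $u_k$, $w_k$ exist and are unique.

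With a common $M$ we have $\Gamma_k\le\Gamma_{k+1}$ and $\Theta_k\le\Theta_{k+1}$ on nonnegative functions. Hence we may define
$$u_k\uparrow u_\infty,\qquad w_k\uparrow w .$$
The limits are Borel, lsc in $t$, and equal to $g$ at $T$. Under (L), this $w$ will turn out to be the function in Theorem B.

**Lemma 4.**

1. $w\le V$.
2. For every $k$ and $\varepsilon>0$ there is $\nu\le k$ such that $u_k(s,\xi_s)\le\mathbb E_\nu[R_s\mid\mathcal F_s]+\varepsilon$ on $\{s<\zeta\}$.
3. Every essential supersolution dominates $w$. If $w$ is finite, it is itself an essential supersolution.

*Proof.* 1. By the Blackwell–Ryll-Nardzewski theorem there is a Borel $\alpha$ on $[0,T]\times G_k$, with $\alpha(t,x)\in D_k(x)$, at which $f_k+\mathcal Lw_k$ exceeds the essential supremum in (7) minus $\varepsilon$. Extend $\alpha$ by a constant off $G_k$. This is a feedback law.

Let $\tau$ be the exit time from $G_k$. Before $\tau$ the rates are at most $k$, and $w_k$ vanishes off $G_k$. Dynkin's formula gives
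$$w_k(t,x)\le\mathbb E_\alpha\Big[\int_t^{T\wedge\tau}f_k\,dr+g_k(X_T)1_{\{T<\tau\}}\Big]+\varepsilon T\le V(t,x)+\varepsilon T .$$

2. Let $\nu_r(b)=k$ where $Z^{u_k}_r(X_{r-},b)>0$, and $\nu_r(b)=\eta\in(0,1]$ elsewhere. Then
$$\int\nu_r(b)Z_r^{u_k}(X_{r-},b)\,\mu(db)\ge k\Pi u_k(r,\xi_{r-})-\eta\|u_k\|_\infty .$$
Apply Dynkin's formula from $s$ until the next exit from $D_k$, as in part 1, and take $\eta$ small.

3. An essential supersolution $\phi$ satisfies $-\phi(dt,x)\ge H_\phi\,dt$, so $\phi\ge\Theta_k\phi$. The formula for $\Theta_k$ remains order-preserving on unbounded nonnegative functions. Therefore $\phi\ge\Theta_k^j0$ for all $j$, and $\Theta_k^j0\to w_k$.

Now fix $x$. By (7) and Fubini's theorem, for a.e. $a$ and all large $k$ we have $-\partial_tw_k\ge f_k+\mathcal Lw_k$ for a.e. $t$. Write this in the form (3) with $M=\bar q(x,a)$, and let $k\to\infty$ by monotone convergence. ∎

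**Proposition 5.** Suppose $v^*$ is finite everywhere. Then $v^*$ is the least randomized supersolution, and $w\le v^*$. The triple $(v^*(s,\xi_s),Z^{v^*},K^{v^*})$ is the unique minimal nonnegative solution of (1).

*Proof.* Write $u=u_\infty$. By Lemma 4(2), $u\le v^*<\infty$.

Fix $(x,a)$ and put $M=\bar q(x,a)$. For $k\ge M$, multiply (6) by $e^{-Ms}$ and integrate. Dropping the term $k\Pi u_k\ge0$ and letting $k\to\infty$ gives (3) for $u$. Keeping only that term gives
$$k\int_0^Te^{-Ms}\,\Pi u_k(s,x,a)\,ds\le u(0,x,a).$$
By Fatou's lemma, $u(s,x,b)\le u(s,x,a)$ for a.e. $(s,b)$. Both sides are right-continuous in $s$ and agree at $T$. Hence, for every $(x,a)$,
$$u(\cdot,x,b)\le u(\cdot,x,a)\ \text{ on }[0,T]\quad\text{for }\mu\text{-a.e. }b.\tag{8}$$
So $u$ is a randomized supersolution. By Lemma 3(2), $u=v^*$, it is the least such function, and it yields a solution of (1).

By Lemmas 3(1) and 4(2), every nonnegative solution satisfies $Y_s\ge u(s,\xi_s)$ a.s. on $\{s<\zeta\}$, for each $s$. Right-continuity gives minimality.

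Suppose two solutions have the same $Y$. Since $\tilde p$ is continuous in time, a predictable càdlàg process a.s. does not jump at the times $T_j$. So the two $Z$ components agree at the atoms of $p$, and hence $\mathbb P\otimes\tilde p$-a.e. The $K$ components then agree by (1).

Finally, put $m(t,x)=\int u(t,x,b)\,\mu(db)$. By (8), $m\le u$ everywhere. For fixed $x$, (8) and symmetry give $u(\cdot,x,a)=u(\cdot,x,b)$ for $\mu\otimes\mu$-a.e. $(a,b)$. Thus $u(\cdot,x,a)=m(\cdot,x)$ for a.e. $a$. For these $a$, inequality (3) for $u$ implies (3) for $m$, because $\lambda m\le\lambda u$. So $m$ is an essential supersolution, and $w\le m\le u$ by Lemma 4(3). ∎

**Proposition 6.** If $w$ is finite and is a full supersolution, then $V=w=v^*$ and (FK) holds.

*Proof.* Lemma 3 gives $V\le w$ and $v^*\le w<\infty$. Lemma 4(1) and Proposition 5 give the reverse inequalities and the minimal solution. ∎

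## 4. Proof of Theorem A

By Lemma 4, $w\le V<\infty$, and $w$ is the least essential supersolution. It suffices to show that $a\mapsto h_w(t,x,a)$ is lsc. In that case $\{a:h_w>H_w\}$ is open and $\mu$-null, hence empty. So $w$ is full and Proposition 6 applies.

*Case (S).* The rate $q$ is continuous in $a$. The function $\lambda w(t,x,\cdot)$ is the supremum of the continuous functions $\lambda\phi(t,x,\cdot)$ over simple functions $0\le\phi\le w(t,\cdot)$. Hence $h_w=f+\lambda w-qw$ is lsc in $a$.

*Case (W).* Let $w_*\le w$ be the lsc envelope of $w$ on $[0,T]\times E$. We show that $w_*$ is a supersolution at every $(x,a)$.

Fix $(t,x,a)$ and choose $(t_j,x_j)\to(t,x)$ with $w(t_j,x_j)\to w_*(t,x)$. Since $\mu$ has full support, there are $a_j\to a$ such that $w$ is a supersolution at $(x_j,a_j)$. Choose $M$ bounding $\bar q$ at these points and at $(x,a)$.

For each $s$, the function $w_*(s,\cdot)$ is an increasing limit of bounded continuous functions. By the Feller property, $f+\lambda w_*+(M-q)w_*$ is therefore lsc in $(x,a)$ on $\{\bar q\le M\}$.

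Let $t<t'$. Write (3) for $w$ at $(x_j,a_j)$ on $[t_j,t']$, and replace $w$ by $w_*$ on the right. Fatou's lemma gives (3) for $w_*$ at $(x,a)$. If $t=T$, then (3) on $[t_j,T]$ gives $w_*(T,x)\ge\liminf g(x_j)\ge g(x)$, so $w_*(T,\cdot)=g$.

Thus $w_*$ is an essential supersolution, and minimality gives $w=w_*$. The Feller property now shows that $h_w$ is lsc in $a$. ∎

## 5. Proof of Theorem B

Under (L), $M_x:=\sup_a\bar q(x,a)$ is finite for each $x$. Let $\sigma_k$ be the exit time of $X$ from $E_k$, and put $\tau_k=\sigma_k\wedge T$.

**Lemma 7.** Under every $\mathbb P_\alpha$ and $\mathbb P_\nu$, we have $\zeta>T$ a.s. and $\mathbb E\psi(X_s)\le e^{cT}\psi(x)$. If $\phi(t,x)\in B_\psi$ is absolutely continuous in $t$, then
$$\mathbb E\phi(T,X_T)-\phi(t,x)=\lim_k\mathbb E\int_t^{\tau_k}(\partial_t\phi+\mathcal L\phi)(s,X_s,I_s)\,ds.\tag{9}$$

*Proof.* Stopped at $T_j$, the processes $e^{-cs}\psi(X_s)$ and $e^{-cs}\Psi(X_s)$ are nonnegative supermartingales. Since $\psi<\Psi/k$ off $E_k$, it follows that
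$$\mathbb E[\psi(X_{\sigma_k});\sigma_k\le T]\le e^{cT}\Psi(x)/k.\tag{10}$$
There is no explosion while $X$ stays in $E_k$. So $\mathbb P(\zeta\le T)\le\mathbb P(\sigma_k\le T)\to0$, and the moment bound follows from Fatou's lemma.

On $E_k$ we have $\lambda|\phi|+q|\phi|\le C_k\psi$. Hence the compensated integral in (4), stopped at $\tau_k$, is a martingale. Finally, $\mathbb E\phi(\tau_k,X_{\tau_k})\to\mathbb E\phi(T,X_T)$ by (10) and dominated convergence. ∎

**Step 1: reduction to nonnegative rewards.** For $C_1\ge C_0$ put $\Xi(t,x)=C_1e^{(c+1)(T-t)}\psi(x)$. Then $-\partial_t\Xi-\mathcal L\Xi\ge\Xi\ge|f|$, so
$$\hat f=f-\partial_t\Xi-\mathcal L\Xi\ge0,\qquad \hat g=g+\Xi(T,\cdot)\ge0 .$$
Replacing $(f,g)$ by $(\hat f,\hat g)$ has the following effects.

* By (9) and monotone convergence, every expected reward increases by exactly $\Xi(t,x)$.
* We have $\hat h_{\phi+\Xi}=h_\phi-\partial_t\Xi$. So solutions of (2) shift by $\Xi$, and condition (c) is unchanged.
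* By (4), solutions of (1) correspond under $(Y,Z,K)\mapsto(Y+\Xi(\cdot,X),Z+Z^\Xi,K)$.

Any solution with $Y\ge-C\psi(X)$ becomes nonnegative when $C_1$ is large. We may therefore assume $f,g\ge0$ and $V,v^*\le C\psi$. The bound on $f$ in (L) is not used again. Part 1 now follows from Proposition 5.

**Step 2: existence.** Let $w=\lim w_k$. We already know that $0\le w\le V$ and $w\le v^*$. For $k\ge M:=M_x$ we have $D_k(x)=A$. Essential suprema commute with increasing limits, so (7) gives
$$e^{-Mt}w(t,x)=e^{-MT}g(x)+\int_t^Te^{-Ms}(H_w+Mw)(s,x)\,ds.\tag{11}$$
This is equivalent to (2).

**Step 3: uniqueness.** Let $\phi\in B_\psi$ solve (2), and put $\ell_\phi=H_\phi-h_\phi$. For each $x$ and a.e. $t$, $H_\phi$ is finite and $\partial_t\phi+\mathcal L\phi=-f-\ell_\phi$. A path visits only finitely many states, so (9) gives
$$\phi(t,x)=\mathbb E_\alpha R_t+\lim_k\mathbb E_\alpha\int_t^{\tau_k}\ell_\phi(s,X_s,\alpha(s,X_s))\,ds.\tag{12}$$

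Let $\phi_1,\phi_2$ be two solutions. Wherever $H_{\phi_1}$ is finite, the set $\{a:\ell_{\phi_1}<\varepsilon,\ \ell_{\phi_2}\ge0\}$ has positive measure. Take a Borel selector $\alpha$ of these sets, extended by a constant elsewhere. By (12),
$$\phi_1\le\mathbb E_\alpha R_t+\varepsilon T\le\phi_2+\varepsilon T .$$
Letting $\varepsilon\to0$ and using symmetry proves part 2.

**Step 4: (c) implies (a).** By (2) and (c), $w$ is a full supersolution, so Proposition 6 applies. The formula for $K$ is (5).

**Step 5: (a) implies (b).** Assume $v^*=V$. By Proposition 5, $V$ is Borel and is a supersolution at every $(x,a)$. Fix $x_0$, put $M=M_{x_0}$, and define $y$ by
$$e^{-Mt}y(t)=e^{-MT}g(x_0)+\int_t^Te^{-Ms}(H_V+MV)(s,x_0)\,ds .$$
Since $-V(dt,x_0)\ge H_V\,dt$, we have $0\le y\le V(\cdot,x_0)$. By Fubini's theorem there is a Borel set $A_0$ of full measure such that, for each $a\in A_0$ and a.e. $t$,
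$$-y'=H_V+M(V-y)\ge f+\lambda V-qy\qquad\text{at }(t,x_0,a).$$

Define $u(t,x,a)=y(t)$ on $\{x_0\}\times A_0$ and $u=V$ elsewhere. Since $u\le V$, we have $\lambda u\le\lambda V$. So $u$ is a supersolution at every $(x,a)$. For $b\in A_0$ and any $a$, we also have $u(t,x_0,b)=y(t)\le u(t,x_0,a)$. Thus $u$ is a randomized supersolution.

It follows that $V=v^*\le u$, so $V(\cdot,x_0)=y$. As $x_0$ was arbitrary, $V$ satisfies (11). By uniqueness, $V=w$.

**Step 6: (b) implies (c).** Suppose (c) fails at $x_0$. By the Jankov–von Neumann theorem there are $\eta>0$, a Borel set $S\subset[0,T]$ of Lebesgue measure $|S|>0$, and a Borel map $a(\cdot)$ with $\ell_w(t,x_0,a(t))<-\eta$ on $S$.

As in Step 3, choose $\alpha$ with $\ell_w(t,x,\alpha(t,x))<\varepsilon$ wherever $H_w$ is finite. Redefine $\alpha(t,x_0)=a(t)$ for $t\in S$. Started at $(0,x_0)$, the process has no jump with probability at least $e^{-M_{x_0}T}$. So (12) gives
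$$w(0,x_0)\le V(0,x_0)+\varepsilon T-\eta|S|e^{-M_{x_0}T}.$$
For small $\varepsilon$ this contradicts (b). ∎

**Proof of Corollary 1.** The stated condition implies (c). Conversely, take $g=\phi$. As $t\uparrow T$, $w(t,\cdot)\to\phi$ uniformly, so $h_w(t,x,\cdot)\to(f+\mathcal L\phi)(x,\cdot)$ uniformly. Pass to the limit along times at which (c) holds. ∎

**Proof of Corollary 2.** Take as state space the Borel space $\bigsqcup_{j\ge0}E\times([0,T]\times E)^j$. Take as kernel the image of $\lambda(t,\mathbf x,a,dy)$ under $y\mapsto(\mathbf x,t,y)$. This operation preserves setwise continuity in $a$. It also preserves the Feller property in $(\mathbf x,a)$ for fixed $t$. Predictable controls are exactly the Borel functions of time and of the current history, that is, the feedback laws of the new model. Apply the theorems to that model. ∎

## 6. Two examples

**Upper semicontinuity does not suffice.** Let $E=A=[0,1]$, with $\mu$ Lebesgue measure, and take
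$$\lambda(x,a,\cdot)=\delta_a,\qquad f=1_{\{x=a\}},\qquad g=0 .$$
The kernel is bounded and Feller, $A$ is compact, and $f$ is upper semicontinuous. These are the classical hypotheses for existence of an optimal control. The feedback $\alpha(t,x)=x$ gives $V=T-t$, whereas $w=0$ solves (2).

Define $u(t,x,x)=T-t$, and $u(t,x,a)=T-t-1+e^{-(T-t)}$ for $a\ne x$. This is the expected reward when the action is frozen. It satisfies $-\partial_tu=h_u$ and the sign constraint, so $v^*\le u$. Taking a constant $\nu\downarrow0$ gives $v^*\ge u$. Hence
$$w<v^*<V\qquad\text{for }t<T,\ a\ne x .$$
So (FK) fails, and the BSDE does not represent the solution of (2) either. The reason is that the state remembers the action used at the last jump.

**Condition (L) is needed in the equivalence.** In the same example, use actions $(a,r)\in[0,1]\times[1,\infty)$, the kernel $r\delta_a$, and a measure $\mu$ with positive density. We still have $w=0$ and $V=T-t$, so (b) and (c) fail.

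Freezing the action gives $v^*(t,x,(a,r))\ge T-t-1/r$. Then (8) forces $v^*=T-t=V$, and (FK) holds by Proposition 5.

## 7. Proof of Theorem C

Theorem B applies with $\psi=\Psi=1$. Write $h=h_w$, $H=\sup_ah$ and $\ell=H-h$. When (FK) holds, Dynkin's formula gives
$$V(t,x)-v^n(t,x,a)=\inf_{\nu\le n}\mathbb E_\nu\int_t^T\ell(s,X_s,I_s)\,ds\ \ge0.\tag{13}$$
Below, constants do not depend on $n$ or on $(t,x,a)$.

### The upper bound

**Step 1: regularity in the action.** Under (A1), $h(t,x,\cdot)$ is bounded in $\mathcal H^\beta$, because $w$ is bounded.

The same holds under (A2) once $w(t,\cdot)$ is known to be uniformly Lipschitz. The Picard iterates $\phi_0=g$, $\phi_{j+1}=g+\int_t^TH_{\phi_j}\,ds$ converge uniformly to $w$. Condition (A2) gives
$$\operatorname{Lip}H_\phi(t,\cdot)\le C\big(1+\|\phi\|_\infty+\operatorname{Lip}\phi(t,\cdot)\big).$$
By induction, $\operatorname{Lip}\phi_j(t,\cdot)\le C'e^{C(T-t)}$ for all $j$, as required.

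Put $\kappa=d/\beta$. We claim that for some $c_0>0$,
$$\mu\{a:\ell(t,x,a)\le z\}\ge c_0z^\kappa\qquad(0<z\le1).\tag{14}$$
If $\beta\le1$, this set contains a ball of radius comparable to $z^{1/\beta}$ around any point where $\ell\le z/2$. If $\beta>1$, use a ball around a maximizer of $h$ on the torus, where the gradient vanishes.

Inequality (14) implies (c). So (FK) and (13) hold.

**Step 2: regularity in time.** The function $w$ is uniformly Lipschitz in $t$. By (T), $h$ and $H$ are therefore bounded in $\mathcal H^{\gamma\wedge1}$.

If $\gamma>1$, then $\partial_tw=-H$ is uniformly Lipschitz in $t$. By (T) and linearity in $\phi$, both partial derivatives of
$$(t,s)\mapsto\int\big(w(s,y)-w(s,x)\big)\lambda(t,x,a,dy)$$
are bounded in $\mathcal H^{\gamma-1}$. Restricting to the diagonal, we find that $h(\cdot,x,a)$ is bounded in $\mathcal H^\gamma$ in all cases.

Extend $h$ to $[-T,2T]$ by $h(-s)=2h(0)-h(s)$ and $h(T+s)=2h(T)-h(T-s)$. This preserves the $\mathcal H^\gamma$ bound up to a constant, and it preserves continuity in $a$. Extend $H=\sup_ah$ and $\ell=H-h$ accordingly. They are Borel, and $0\le\ell\le B$ for some $B\ge1$. After decreasing $c_0$, (14) holds for $t\in[0,T]$ and $0<z\le B$.

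**Step 3: smoothing.** Write $\Delta_rF(t)=F(t+r)+F(t-r)-2F(t)$ for $t\in[0,T]$ and $0<r\le T$. Then $|\Delta_rh|\le C_2r^\gamma$. We claim that
$$\int_0^T|\Delta_rH(t,x)|\,dt\le Cr^\gamma.\tag{15}$$
For $\gamma\le1$ this follows from Hölder continuity. For $\gamma>1$, taking suprema over $a$ gives $\Delta_rH\ge-C_2r^\gamma$, so $|\Delta_rH|\le\Delta_rH+2C_2r^\gamma$. Since $H$ is Lipschitz,
$$\int_0^T\Delta_rH\,dt=\int_0^r\big[H(T+s)-H(T-s)+H(-s)-H(s)\big]ds=O(r^2).$$
This proves (15).

For $0<\theta\le T$ define
$$\omega_r=|\Delta_rH|+C_2r^\gamma,\qquad \omega=\omega_\theta+\frac1\theta\int_0^\theta\omega_r\,dr,\qquad \bar\ell(t,x,a)=\frac1{2\theta}\int_{t-\theta}^{t+\theta}\ell(s,x,a)\,ds .$$
The function $\omega$ does not depend on $a$, and $|\Delta_r\ell|\le\omega_r$. We have $\bar\ell-\ell=\frac1{2\theta}\int_0^\theta\Delta_r\ell\,dr$. Since $\ell\ge0$, we also have
$$2\theta\,\partial_t\bar\ell=\ell(t+\theta)-\ell(t-\theta)\le\ell(t+\theta)+\ell(t-\theta)\le2\ell(t)+\omega_\theta .$$
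Therefore
$$|\bar\ell-\ell|\le\omega,\qquad \theta\,\partial_t\bar\ell\le\ell+\omega,\qquad \int_0^T\omega(t,x)\,dt\le C\theta^\gamma.\tag{16}$$

**Step 4: a Lyapunov function.** Set
$$\varepsilon=n^{-1/(\kappa+1/\gamma)},\qquad N=\frac{4^{\kappa+1}}{c_0},\qquad \theta=\frac N{n\varepsilon^\kappa}=N\varepsilon^{1/\gamma}.$$
It suffices to treat large $n$, so we may assume $\theta\le T$. Define
$$\Phi(z)=\frac Nn\int_0^z(r\vee\varepsilon)^{-\kappa}dr,\qquad U=\Phi(\bar\ell).$$
Then $0\le\Phi'\le\theta$ and $0\le U\le\Phi(B)$. Hence $\partial_tU\le\ell+\omega$ and $\mathcal LU\le\Lambda\Phi(B)$.

Put
$$Q(t,x,a)=n\int\big(U(t,x,a)-U(t,x,b)\big)^+\mu(db).$$
Suppose $z:=\bar\ell(t,x,a)\ge4\max\{\omega(t,x),\varepsilon\}$. By (16), every $b$ with $\ell(t,x,b)\le z/4$ has $\bar\ell(t,x,b)\le z/2$. So by (14),
$$Q\ge n\,c_0(z/4)^\kappa\big(\Phi(z)-\Phi(z/2)\big)\ge n\,c_0(z/4)^\kappa\cdot\frac Nn\cdot\frac z2\,z^{-\kappa}=2z .$$
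In all cases, therefore, $Q\ge2\bar\ell-8(\omega+\varepsilon)\ge2\ell-10\omega-8\varepsilon$. Combining the three estimates gives
$$\ell+\partial_tU+\mathcal LU-Q\le11\omega+8\varepsilon+\Lambda\Phi(B).\tag{17}$$

**Step 5: conclusion.** Let $\nu_s(b)=n$ if $U(s,X_{s-},b)<U(s,\xi_{s-})$, and $\nu_s(b)=1$ otherwise. Under $\mathbb P_\nu$, the action jumps contribute at most $-Q+\Phi(B)$ to the drift of $U(s,\xi_s)$. Dynkin's formula and (17) give
$$\mathbb E_\nu\int_t^T\ell\,ds\le C\Phi(B)+8T\varepsilon+11\,\mathbb E_\nu\int_t^T\omega(s,X_s)\,ds .$$

The expected number of states visited by $X$ is at most $1+\Lambda T$. By (16), the last term is at most $C\theta^\gamma\le C'\varepsilon$.

If $\kappa<1$, then $\Phi(B)\le C/n$. If $\kappa\ge1$, then
$$\Phi(B)\le\theta\varepsilon\big(1+\log(B/\varepsilon)\big)\le C\varepsilon .$$
By (13), $V-v^n\le C(\varepsilon+1/n)$. This proves part 1.

### The lower bounds

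If $\nu\le n$, the probability that $I$ changes to a value in a set $G$ during a given time interval of length $\theta$ is at most $n\theta\mu(G)$. We combine this fact with (13).

**Part 2.** Let $E$ be one point, and take $\lambda=0$, $g=0$, $T=1$. Then $\ell=\max_af-f$.

First let $f=f(a)$ be smooth, and start at a point $a$ that is not a maximizer. With probability at least $1/2$ there is no jump before time $1/(2n)$. So the error is at least $\ell(a)/(4n)$. This settles the case $\rho=1$.

For the other case, fix distinct points $a^+,a^-\in\mathbb T^d$ and a smooth function $\chi:\mathbb R^d\to[0,1]$, supported in the unit ball, with $\chi(0)=1$. For small $\varepsilon$ put $\theta=\varepsilon^{1/\gamma}$, $r=\varepsilon^{1/\beta}$ and
$$f(t,a)=\varepsilon\sin\frac{2\pi t}\theta\,\Big[\chi\Big(\frac{a-a^+}r\Big)-\chi\Big(\frac{a-a^-}r\Big)\Big].$$
These functions satisfy (T) and (A1) uniformly in $\varepsilon$, and $\max_af=\varepsilon|\sin(2\pi t/\theta)|$.

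In one period, the probability that $I$ jumps into one of the two disjoint balls $B(a^\pm,r)$ is at most $Cn\theta r^d$. This is at most $1/2$ if $\varepsilon=c_2n^{-1/(d/\beta+1/\gamma)}$ with $c_2$ small.

If no such jump occurs, $I$ avoids one of the two balls throughout the period. Then $f(s,I_s)\le0$ on the corresponding half-period, and the integral of $\ell$ over the period is at least $\varepsilon\theta/\pi$. Summing over $\lfloor1/\theta\rfloor$ periods gives an error of at least $\varepsilon/(4\pi)$.

**Part 3.** Put $\theta=c_3n^{-1/(d+1)}$. For large $n$, the interval $J$ contains at least $|J|/(2\theta)$ disjoint intervals $J_i=(s_i,s_i+\theta]$. Let $B_i$ be the $\theta$-neighbourhood of $z(J_i)$. Then $\mu(B_i)\le C\theta^d$.

Under any $\mathbb P_\nu$ with $\nu\le n$, the process $X$ stays at $x$ on $[t,T]$ with probability at least $e^{-\Lambda T}$. The probability that $I$ changes to a value in $B_i$ during $J_i$ is at most $Cn\theta^{d+1}$. For small $c_3$ this is at most $e^{-\Lambda T}/2$. Hence, with probability at least $e^{-\Lambda T}/2$,
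$$\ell(s,X_s,I_s)\ge c_1\min\{\theta,\ d_A(I_{s_i},z(s))\}^\beta\qquad\text{for all }s\in J_i .$$

Let $m\in(0,1]$ be a lower Lipschitz constant of $z$. The set of $s\in J_i$ with $d_A(I_{s_i},z(s))<m\theta/4$ has diameter at most $\theta/2$. On the above event, therefore,
$$\int_{J_i}\ell\,ds\ge c_1(m\theta/4)^\beta\,\theta/2 .$$
Summing over $i$ gives an error of at least a constant times $\theta^\beta$. ∎

**Remark (the penalized BSDE).** Add constants so that $f,g\ge0$. For large integers $n$ there is no truncation in (6). Lemma 4(2) gives $u_n\le v^n$, and Dynkin's formula with $\nu z\le nz^+$ gives $v^n\le u_n$.

By (4), the pair $(Y^n,Z^n)=(v^n(s,\xi_s),Z^{v^n})$ solves the penalized BSDE of [BF]. Theorem C(1) therefore gives the uniform bound
$$|Y^n-Y|+|Z^n-Z|\le Cn^{-\rho}.$$
In [BF], $Z^n$ is only shown to converge weakly.
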